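\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\edgebip}{\textsc{Edge Bipartization}\xspace}
\newcommand{\oddcyc}{\textsc{Odd Cycle Transversal}\xspace}
\newcommand{\multicut}{\textsc{Edge Multicut}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP/poly}}

\title{Edge Bipartization in size $k^2$ and no smaller,\\ and a lower bound for Multicut without ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\edgebip asks whether at most $k$ edge deletions suffice to destroy all odd cycles of a graph. Kratsch and Wahlstr\"om showed that its instances can be compressed to roughly $k^3$ bits, and no superlinear lower bound was known.

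We determine the exponent. Unless $\collapse$, the problem has no compression to $\Oh(k^{2-\varepsilon})$ bits for any $\varepsilon>0$, while it has a randomized kernel with $\Oh(k^2\log k)$ edges. The lower bound comes from a graph in which a cut of size $\Oh(k)$ can read any entry of a table with $k^2$ bits.

For \multicut we show that a cut of size $k$ can consult tables of exponential size. It follows that this problem has no $2^{o(k)}n^{\Oh(1)}$-time algorithm unless $\mathsf{FPT}=\mathsf{W[1]}$. None of our lower bounds uses the Exponential Time Hypothesis, whose refutation has recently been announced.
\end{abstract}

\section{Introduction}

An instance of \edgebip consists of a graph $G$ and an integer $k$, and we must decide whether $G$ has a bipartite subgraph that misses at most $k$ of its edges. This problem and its vertex deletion variant, \oddcyc, have served as a testing ground for much of parameterized complexity. Reed, Smith, and Vetta~\cite{rsv} introduced iterative compression for the vertex variant. Guo et al.~\cite{guo} solved the edge variant in time $2^k n^{\Oh(1)}$, and Pilipczuk, Pilipczuk, and Wrochna~\cite{ppw} lowered the base to $1.977$.

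The last of these works places itself in the \emph{optimality program} of Marx~\cite{marx-opt}, whose aim is to find the best dependence on $k$ and to prove that it is best. There are two standard measures for which one can ask this: the size to which an instance can be reduced in polynomial time, and the running time.

For the first measure, Kratsch and Wahlstr\"om~\cite{kw1} used matroids to compress \edgebip to $k^3(\log k)^{\Oh(1)}$ bits. Later they proved a \emph{cut covering lemma}~\cite{kw2}: in a graph with $h$ terminals, some $\Oh(h^3)$ vertices contain a minimum cut for every partition of the terminals. He, Li, and Wahlstr\"om~\cite{hlw} improved this to $\Oh(h^2)$ in directed acyclic graphs, and Koana and Kumabe~\cite{kk} recently removed the randomness at the price of a larger exponent. On the negative side, Dell and van Melkebeek~\cite{dvm} ruled out compressions of size $\Oh(k^{2-\varepsilon})$ for many vertex deletion problems, \oddcyc among them. Their argument relies on the fact that $k$ vertices can meet $k^2$ edges. It has no counterpart for edge deletions, and as far as we know even a kernel of linear size for \edgebip had not been excluded.

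For the second measure, the lower bounds of the program were derived from the Exponential Time Hypothesis (ETH) and its strengthenings. Two refutations of ETH were announced in 2026; see~\cite{ethdead,aftereth}. This raises the question of which lower bounds can be recovered from $\mathsf{FPT}\neq\mathsf{W[1]}$~\cite{molter,exactly}. A natural test case among separation problems is \multicut, where we are given a graph and a list of vertex pairs, and must disconnect every pair by deleting at most $k$ edges. It is fixed-parameter tractable~\cite{bdt,mr}, and Chu et al.~\cite{chu} solve it in time $k^{\Oh(k)}n^{\Oh(1)}$. We are not aware of an exponential lower bound for it that survives the failure of ETH.

\paragraph*{Our results and techniques.}
The first two theorems settle the kernel size of \edgebip up to a factor $k^{o(1)}$.

\begin{theorem}\label{thm:lower}
Unless $\collapse$, there is no $\varepsilon>0$ for which \edgebip has a compression of size $\Oh(k^{2-\varepsilon})$.
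\end{theorem}

\begin{theorem}\label{thm:upper}
There is a randomized polynomial-time algorithm that maps an instance $(G,k)$ of \edgebip, with $k\geq 2$, to an instance $(G',k)$ with $\Oh(k^2\log k)$ vertices and edges. No-instances are always mapped to no-instances, and yes-instances are mapped to yes-instances except with exponentially small probability.
\end{theorem}

Behind Theorem~\ref{thm:lower} is a gadget that we call a \emph{memory}. It consists of $N$ horizontal and $N$ vertical paths, where a row is joined to a column exactly if the corresponding entry of a given matrix is $1$. For any chosen entry there is a way to colour the ends of the paths so that an optimal cut forms a pinwheel around that entry. The pinwheel cuts every other row and column once, and it is indifferent to all other entries. Hence a budget of $2N$ edges reads any one of $N^2$ bits. We then store a square table of instances in such memories, using the layout of Dell and Marx~\cite{dm}.

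For Theorem~\ref{thm:upper} we prove a quadratic cut covering lemma. As in~\cite{kw2,hlw}, we assign a tensor product of vectors to every edge, so that the edges needed in cuts are linearly independent. The argument of~\cite{kw2} needs three tensor factors. That of~\cite{hlw} needs two, but it uses a topological order. We replace the order by a formal variable that damps one of the two factors along every step of a walk. The needed edges then belong to every basis of locally maximal volume.

Our third theorem concerns running time.

\begin{theorem}\label{thm:multicut}
Suppose that \multicut can be solved in time $2^{k/g(k)}n^{\Oh(1)}$ for some computable, nondecreasing, and unbounded function $g\geq 1$. Then $\mathsf{FPT}=\mathsf{W[1]}$. This holds even for graphs that consist of internally disjoint paths between two vertices.
\end{theorem}

Here the memory is far larger: with a budget of $\Oh(r)$ edges we test whether a string of $r$ bits belongs to an arbitrary given set. The position of a cut on a long path stores a number, and terminal pairs synchronize such positions, an idea used by Cygan et al.~\cite{incompress} to exclude polynomial kernels for the problem. We add paths that impose an equation when they are cut once and are switched off when they are cut twice. This encodes a clique of size $\kappa$ with budget $\Oh(\kappa^2\log n)$. The passage from such a budget to a subexponential lower bound is standard; see~\cite{cg}, and see~\cite{wk} for the same scaling in kernelization.

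We do not improve the running time of~\cite{ppw} for \edgebip, and we do not determine the kernel size of \oddcyc.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelims} fixes notation and states the results that we borrow. Theorems~\ref{thm:lower}, \ref{thm:upper}, and~\ref{thm:multicut} are proved in Sections~\ref{sec:lower}, \ref{sec:upper}, and~\ref{sec:multicut}, which can be read independently. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelims}

\subsection{Graph notation}

Graphs are undirected and may have parallel edges. For a set $L$ of vertices, $\delta(L)$ is the set of edges with exactly one endpoint in $L$, and $d(L)=|\delta(L)|$. We write $[N]=\{1,\ldots,N\}$. For a statement $\Phi$, the symbol $[\Phi]$ is $1$ if $\Phi$ holds and $0$ otherwise.

\subsection{Cuts and submodularity}

Let $H$ be a graph with a set $T$ of \emph{terminals}. For $A\subseteq T$, an \emph{$A$-cut} is a set $L\subseteq V(H)$ with $L\cap T=A$. Let $\lambda(A)$ be the minimum of $d(L)$ over all $A$-cuts. Since $d$ is submodular, the intersection of two minimum $A$-cuts is again one. So there is a unique inclusion-wise minimal minimum $A$-cut, which we denote by $L_A$. Every $A$-cut properly contained in $L_A$ has $d(\cdot)\geq\lambda(A)+1$.

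\subsection{Signed graphs}

In a \emph{signed graph} each edge is \emph{even} or \emph{odd}. An assignment $\varphi\colon V(G)\to\{0,1\}$ \emph{violates} an even edge if it gives its endpoints different values, and an odd edge if it gives them equal values. Let $\opt(G)$ be the least number of edges violated by an assignment. \edgebip asks whether $\opt(G)\leq k$ when all edges are odd.

Conversely, replace every even edge of a signed graph by a path of two odd edges, and every odd edge by a path of three odd edges. This yields a simple graph with the same optimum and at most three times as many edges. We therefore treat signed graphs as instances of \edgebip.

We use two algorithms. The first is the $2^kn^{\Oh(1)}$-time algorithm of~\cite{guo}. The second is the following.

\begin{theorem}[\cite{acmm}]\label{thm:acmm}
There are a constant $\gamma$ and a randomized polynomial-time algorithm that, given a graph $G$ on $n$ vertices with all edges odd, finds with constant probability an assignment violating at most $\gamma\sqrt{\log n}\cdot\opt(G)$ edges.
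\end{theorem}

By repeating the algorithm and keeping the best assignment, we can make its failure probability exponentially small.

\subsection{Lower bounds for compression}

A \emph{compression of size $f(k)$} is a polynomial-time algorithm that maps an instance with parameter $k$ to a string of at most $f(k)$ bits, which belongs to some fixed language if and only if the instance is positive. We need a special case of the Complementary Witness Lemma.

\begin{lemma}[\cite{dvm}]\label{lem:dvm}
Let $Q$ be a language and let $t(n)\geq 2$ be a polynomially bounded function. Suppose that a polynomial-time algorithm maps any $t(n)$ strings of length at most $n$ to a string of length $\Oh(t(n)\log t(n))$, which belongs to some fixed language if and only if at least one of the input strings belongs to $Q$. Then $Q\in\mathsf{coNP/poly}$.
\end{lemma}

The proof of this lemma is nonuniform and works equally well if the algorithm takes polynomial advice. If a randomized algorithm errs with probability below $2^{-\ell}$ on inputs of length $\ell$, then one choice of random bits is correct for all these inputs and can serve as advice. Theorem~\ref{thm:lower} therefore also applies to randomized kernels of the kind given by Theorem~\ref{thm:upper}.

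\section{The lower bound for kernels}\label{sec:lower}

\subsection{The memory}

Let $M$ be an $N\times N$ matrix with entries in $\{0,1\}$, and let $p=(p_0,\ldots,p_N)$ and $q=(q_0,\ldots,q_N)$ be two sequences of vertices, called \emph{addresses}. The \emph{memory for $M$ on $(p,q)$} has new vertices $u_{r,c}$ and $v_{r,c}$ for all $r,c\in[N]$, and the following edges.
\begin{itemize}
\item For each $r\in[N]$, \emph{row $r$} is the path $p_r,u_{r,1},\ldots,u_{r,N},p_{r-1}$. Its last edge is odd and its other edges are even.
\item For each $c\in[N]$, \emph{column $c$} is the path $q_{c-1},v_{1,c},\ldots,v_{N,c},q_c$. Its last edge is odd and its other edges are even.
\item Whenever $M_{r,c}=1$, there is an even edge $u_{r,c}v_{r,c}$, called a \emph{rung}.
\end{itemize}
An assignment $\varphi$ \emph{selects} $j\in[N]$ on $p$ if $\varphi(p_r)=[r<j]$ for all $0\leq r\leq N$. The same definition applies to $q$.

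\begin{lemma}\label{lem:memory}
Fix an assignment to the addresses that selects $j$ on $p$ and $i$ on $q$. Over all its extensions to the memory, the minimum number of violated edges of the memory is $2N-2+M_{j,i}$.
\end{lemma}

\begin{proof}
An odd edge to a vertex with value $x$ acts like an even edge to a vertex with value $1-x$. So we may regard all edges as even, with the following values at the ends of the paths. Row $r$ starts with $[r<j]$ and ends with $[r>j]$. Column $c$ starts with $[c\leq i]$ and ends with $[c\geq i]$.

Every row other than $j$ and every column other than $i$ has different values at its ends, and so contains a violated edge. This accounts for $2N-2$ edges. Both ends of row $j$ are $0$, and both ends of column $i$ are $1$. If neither of these two paths contains a violated edge, then $u_{j,i}$ has value $0$ and $v_{j,i}$ has value $1$, so the rung between them is violated if it exists. This proves the lower bound.

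For the upper bound, give $u_{j,i}$ the value $0$ and $v_{j,i}$ the value $1$. For $(r,c)\neq(j,i)$, give both $u_{r,c}$ and $v_{r,c}$ the value
\[
[\,r<j\text{ and }c\leq i\,]+[\,r>j\text{ and }c\geq i\,];
\]
see Figure~\ref{fig:pinwheel}. No rung is violated, except the one at $(j,i)$ if it exists. Row $j$ is constantly $0$ and column $i$ is constantly $1$. Including the end values, a row $r<j$ and a column $c<i$ each read as a block of ones followed by a block of zeros. A row $r>j$ and a column $c>i$ each read as a block of zeros followed by a block of ones. So each of these $2N-2$ paths contains exactly one violated edge.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{c|ccccc|c}
 &1&1&1&0&0& \\ \hline
1&1&1&1&0&0&0\\
1&1&1&1&0&0&0\\
0&0&0&\ast&0&0&0\\
0&0&0&1&1&1&1\\
0&0&0&1&1&1&1\\ \hline
 &0&0&1&1&1&
\end{array}
\]
\caption{The pinwheel for $N=5$ and $j=i=3$, with the end values in the margins. Only at the star does a row disagree with a column.}
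\label{fig:pinwheel}
\end{figure}

The gadget already gives an unconditional bound for exact cut sparsifiers.

\begin{corollary}\label{cor:info}
Graphs with $4N$ terminals, each of degree one, realize at least $2^{N^2}$ different functions $\lambda$. Hence any representation of these functions needs $N^2$ bits in the worst case.
\end{corollary}

\begin{proof}
Replace the ends of all rows and columns by $4N$ distinct terminals and forget the signs. Let $A_{j,i}$ be the set of terminals with end value $1$ in the proof of Lemma~\ref{lem:memory}. Then $\lambda(A_{j,i})=2N-2+M_{j,i}$, so $\lambda$ determines $M$.
\end{proof}

\subsection{The composition}

\begin{lemma}\label{lem:composition}
Given $L^2$ graphs $G_{a,b}$ on the vertex set $[n]$, for $0\leq a,b<L$, one can construct in polynomial time a signed graph $G$ and an integer $k=\Oh(n^3L)$ such that $\opt(G)\leq k$ if and only if some $G_{a,b}$ is $3$-colourable.
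\end{lemma}

\begin{proof}
Put
\[
N=3L,\qquad W=n^2(2N-2)+1,\qquad k=2nW+W-1.
\]
We write elements of $[N]$ as $3a+\chi$ with $0\leq a<L$ and $\chi\in[3]$.

Create two vertices $\top$ and $\bot$, and join them by $k+1$ odd edges. For every $u\in[n]$ create an address $p^u=(p^u_0,\ldots,p^u_N)$ with $p^u_0=\top$ and $p^u_N=\bot$. For $0<a<L$, the vertex $p^u_{3a}$ is the same for all $u$, and the remaining vertices are private to $u$. Join every two consecutive vertices of $p^u$ by $W$ new even edges. Create addresses $q^v$ for $v\in[n]$ in the same way, so that they share only $\top$ and $\bot$ with the addresses $p^u$.

Finally, for every ordered pair $(u,v)\in[n]^2$, add a memory on $(p^u,q^v)$. Its matrix has a $1$ in row $3a+\chi$ and column $3b+\chi'$ if and only if
\[
\bigl(u=v\text{ and }\chi\neq\chi'\bigr)\qquad\text{or}\qquad\bigl(uv\in E(G_{a,b})\text{ and }\chi=\chi'\bigr).
\]

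Suppose that $\chi\colon[n]\to[3]$ is a proper colouring of $G_{a,b}$. Select $3a+\chi(u)$ on $p^u$ and $3b+\chi(v)$ on $q^v$. These choices agree on the shared vertices, and they violate $2nW$ edges of the addresses. Every memory is read at a zero entry. By Lemma~\ref{lem:memory}, the assignment extends to the memories with $n^2(2N-2)=W-1$ further violations, so $\opt(G)\leq k$.

Conversely, let $\varphi$ violate at most $k$ edges. Then $\varphi(\top)\neq\varphi(\bot)$, and after complementing $\varphi$ if necessary, $\varphi(\top)=1$. The value changes at least once along each of the $2n$ addresses, and every change costs $W$. As $k<(2n+1)W$, it changes exactly once along each, so $\varphi$ selects an element on every address. Because of the shared vertices, there are $a$ and $b$ such that the element selected on $p^u$ is $3a+\chi(u)$ and the element selected on $q^v$ is $3b+\chi'(v)$, for some functions $\chi,\chi'\colon[n]\to[3]$.

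At most $n^2(2N-2)$ violations remain for the $n^2$ memories. By Lemma~\ref{lem:memory}, all of them are read at zero entries. The memories with $u=v$ give $\chi=\chi'$, and the others show that $\chi$ is a proper colouring of $G_{a,b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that there is a compression of size $\Oh(k^{2-\varepsilon})$, where $0<\varepsilon<1$. For $n\geq4$ let $L=n^{\lceil 6/\varepsilon\rceil}$ and $t(n)=L^2$. Consider $t(n)$ instances of \textsc{3-Colouring} of length at most $n$. Replace malformed strings by $K_4$, and pad all graphs with isolated vertices so that they have $n$ vertices. Apply Lemma~\ref{lem:composition} and then the compression. The output has $\Oh(n^6L^{2-\varepsilon})=\Oh(t(n))$ bits, so \textsc{3-Colouring} is in $\mathsf{coNP/poly}$ by Lemma~\ref{lem:dvm}.
\end{proof}

\section{The kernel}\label{sec:upper}

In this section $H$ is a graph with a set $T$ of terminals, each of which has degree one and a non-terminal neighbour. An edge is \emph{inner} if neither of its endpoints is a terminal. Our goal is the following lemma. By Corollary~\ref{cor:info}, its bound is optimal up to a logarithmic factor, even among arbitrary encodings of $\lambda$.

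\begin{lemma}\label{lem:cover}
Given $H$, $T$, and an integer $\eta$, one can compute in time polynomial in $|V(H)|+|E(H)|+\eta$ a set $Z$ of at most $|T|^2$ inner edges with the following property. With probability at least $1-2^{-\eta}$, for all $A\subseteq T$ simultaneously, $Z$ contains every inner edge of $\delta(L_A)$.
\end{lemma}

\subsection{Vectors on arcs}

Replace every edge by two opposite \emph{arcs}, and let $m$ be the number of arcs. An arc is inner if its edge is. For a terminal $\tau$, let $\tau^+$ be the arc leaving $\tau$ and $\tau^-$ the arc entering it. We write $f\to g$ if the head of $f$ is the tail of $g$ and is not a terminal.

Let $\F$ be a finite field, whose size we fix below. For every pair $f\to g$, choose $x_{fg},y_{fg},z_{fg}\in\F$ independently and uniformly at random. Let $t$ be a formal variable and let $\mathbf e_\tau$ be the unit vector of $\tau$. Define vectors $a_g\in\F^T$ and $b_f\in\F(t)^T$ by the linear systems
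\begin{align}
a_{\tau^+}&=\mathbf e_\tau, & a_g&=\sum_{f:\,f\to g}x_{fg}\,a_f &&\text{for all other arcs }g,\label{eq:a}\\
b_{\tau^-}&=\mathbf e_\tau, & b_f&=t\sum_{g:\,f\to g}y_{fg}\,b_g &&\text{for all other arcs }f.\label{eq:b}
\end{align}
These are the usual network coding vectors (see~\cite{cll}), apart from the factor $t$. The determinant $\Delta(t)$ of the system~\eqref{eq:b} has constant term $1$, so this system always has a unique solution. If the system~\eqref{eq:a} is singular, we output $Z=\emptyset$. Otherwise, for every inner arc $g$ we put
\[
c_g=\sum_{f:\,f\to g}z_{fg}\,a_f\qquad\text{and}\qquad s_g=c_g\otimes b_g\in\F(t)^{T\times T}.
\]

For $A\subseteq T$, let $C_A$ be the set of arcs with tail in $L_A$ and head outside $L_A$. We call the random choice \emph{good} if the following conditions hold for every $A\subseteq T$.
\begin{enumerate}
\item[(G1)] The matrix of the system~\eqref{eq:a} is nonsingular, and so is its principal submatrix on the arcs with tail outside $L_A$.
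\item[(G2)] For every inner arc $e\in C_A$, the vectors $a_g$ for $g\in C_A$ together with $c_e$, all restricted to the coordinates in $A$, are linearly independent.
\item[(G3)] The vectors $b_g$ for $g\in C_A$, restricted to the coordinates in $T\setminus A$, are linearly independent over $\F(t)$.
\end{enumerate}

\begin{lemma}\label{lem:good}
For a suitable field of size $2^{|T|+\eta}m^{\Oh(1)}$, the choice is good with probability at least $1-2^{-\eta}$.
\end{lemma}

\begin{proof}
We first show that each single condition holds for some values of the weights. For (G1), take $x=0$.

For (G2), let $L=L_A$ and let $u\in L$ be the tail of $e$. Form a network from the arcs with tail in $L$ by identifying all vertices outside $L$ into one sink, and add one more arc $e'$ from $u$ to the sink. A set $L'$ with $A\subseteq L'\subseteq L$ is left by $d(L')+[u\in L']$ arcs. This is at least $\lambda(A)+1$, both for $L'=L$ and, by the minimality of $L$, for $L'\neq L$.

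By Menger's theorem there are $\lambda(A)+1$ arc-disjoint simple paths from $A$ to the sink. Their last arcs are exactly those of $C_A\cup\{e'\}$. As terminals have degree one, the paths start at distinct terminals and pass through no others. Since $u$ is not a terminal, the arc $e'$ is preceded on its path by some arc $f_0$.

Set $x_{fg}=1$ if $g\neq e'$ directly follows $f$ on one of the paths, set $z_{f_0e}=1$, and set all other weights $x$ and $z$ to $0$. The system~\eqref{eq:a} is then triangular, and the vectors in (G2) are distinct unit vectors $\mathbf e_\tau$ with $\tau\in A$.

For (G3), take $\lambda(A)$ edge-disjoint simple paths from $A$ to $T\setminus A$. Each of them leaves $L_A$ exactly once, and together they use all of $C_A$. Set $y_{fg}=1$ if $g$ directly follows $f$ on one of the paths, and $y_{fg}=0$ otherwise. Then the vectors $b_g$ for $g\in C_A$ are distinct unit vectors $\mathbf e_\tau$ with $\tau\notin A$, each multiplied by a power of $t$.

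In each case we have exhibited a minor that is not identically zero. After clearing denominators by Cramer's rule, and in the case of (G3) passing to a nonzero coefficient of a power of $t$, it becomes a nonzero polynomial of degree $\Oh(m^2)$ in the weights. There are $\Oh(2^{|T|}m)$ such polynomials, and the choice is good if none of them vanishes. The Schwartz--Zippel lemma and the union bound finish the proof.
\end{proof}

\subsection{Isolating one arc of a cut}

For a nonzero $\mu\in\F(t)$, let $\ord\mu$ be the exponent of the lowest term in its Laurent expansion at $t=0$, and let $\ord0=\infty$. Recall that $\ord(\mu\mu')=\ord\mu+\ord\mu'$ and $\ord(\mu+\mu')\geq\min(\ord\mu,\ord\mu')$.

\begin{lemma}\label{lem:functional}
Assume that the choice is good, and let $e$ be an inner arc of $C_A$ for some $A\subseteq T$. Then there is a linear functional $\nu$ on $\F(t)^{T\times T}$ such that $\nu(s_e)=1$ and $\ord\nu(s_g)\geq1$ for every other inner arc $g$.
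\end{lemma}

\begin{proof}
Let $L=L_A$ and $C=C_A$. By (G2) there is a vector $\alpha\in\F^T$, supported on $A$, with $\alpha\cdot c_e=1$ and $\alpha\cdot a_g=0$ for all $g\in C$. By (G3) there is a vector $\beta\in\F(t)^T$, supported on $T\setminus A$, with $\beta\cdot b_e=1$ and $\beta\cdot b_g=0$ for all $g\in C\setminus\{e\}$. Let $\nu=\alpha\otimes\beta$, so that
\[
\nu(s_g)=(\alpha\cdot c_g)(\beta\cdot b_g).
\]
Then $\nu(s_e)=1$, and $\nu(s_g)=0$ for the other inner arcs of $C$. Two kinds of arcs remain.

Consider the arcs $g$ with tail outside $L$. If $g=\tau^+$, then $\tau\notin A$ and $\alpha\cdot a_g=0$. Otherwise, every arc $f$ with $f\to g$ has its head outside $L$, so it either belongs to $C$ or has its tail outside $L$. Hence the numbers $\alpha\cdot a_g$ for these arcs solve the homogeneous system given by the submatrix in (G1), and they all vanish. Thus $\alpha\cdot a_f=0$ for every arc $f$ with head outside $L$. It follows that $\alpha\cdot c_g=0$, and so $\nu(s_g)=0$, for every inner arc $g$ with tail outside $L$.

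Now consider the arcs $f$ with both endpoints in $L$. We claim that $\ord(\beta\cdot b_f)\geq1$ for all of them. Suppose not, and choose such an arc $f$ for which $\omega=\ord(\beta\cdot b_f)$ is minimum, so $\omega\leq0$. The head of $f$ is not a terminal, because $\beta$ vanishes on $A$. Every arc $g$ with $f\to g$ either has both endpoints in $L$ or belongs to $C$, and in both cases $\ord(\beta\cdot b_g)\geq\omega$. Then~\eqref{eq:b} gives $\ord(\beta\cdot b_f)\geq\omega+1$, a contradiction. Since $\alpha\cdot c_f\in\F$, the claim yields $\ord\nu(s_f)\geq1$ for every inner arc $f$ of this kind.
\end{proof}

\subsection{Choosing a basis}

An arbitrary basis of the vectors $s_g$ need not contain the arcs that we want. We use an analogue of the barycentric spanners of Awerbuch and Kleinberg~\cite{ak}.

\begin{lemma}\label{lem:basis}
In polynomial time one can find a set $J$ of at most $|T|^2$ inner arcs such that, for every inner arc $e$, we have $s_e=\sum_{g\in J}\mu_gs_g$ with $\ord\mu_g\geq0$ for all $g\in J$.
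\end{lemma}

\begin{proof}
By Cramer's rule, the entries of the vectors $\Delta(t)s_g$ are polynomials of degree at most $m$. Let $r\leq|T|^2$ be the dimension of their span, and fix $r$ coordinates onto which the span projects injectively. For a set $J$ of arcs whose vectors form a basis of the span, let $D_J$ be the determinant of the vectors $\Delta(t)s_g$, $g\in J$, on these coordinates. It is a nonzero polynomial of degree at most $rm$, so $0\leq\ord D_J\leq rm$.

Start with any basis $J$. Suppose that the expansion of some $s_e$ has a coefficient $\mu_g$ of negative order. Replacing $g$ by $e$ multiplies $D_J$ by $\pm\mu_g$, which gives a basis with a smaller value of $\ord D_J$. After at most $rm$ replacements, $J$ is as required. Every step amounts to computing determinants of matrices whose entries are univariate polynomials of degree at most $m$, and this takes polynomial time.
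\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $Z$ consist of the edges underlying the set $J$ of Lemma~\ref{lem:basis}. Assume that the choice is good, and suppose that an inner arc $e\in C_A$ is not in $J$. Applying the functional of Lemma~\ref{lem:functional} to the expansion of $s_e$, we get
\[
1=\nu(s_e)=\sum_{g\in J}\mu_g\,\nu(s_g).
\]
Every term on the right has order at least $1$, which is impossible. The bound on the probability follows from Lemma~\ref{lem:good}.
\end{proof}

\subsection{Reducing the instance}

\begin{lemma}\label{lem:round}
Given an instance $(G,k)$ on $n$ vertices, one can compute in randomized polynomial time an instance $(G',k)$ with $\Oh(k^2\log n)$ vertices and edges, with the error guarantees of Theorem~\ref{thm:upper}.
\end{lemma}

\begin{proof}
Compute an assignment $\psi$ by Theorem~\ref{thm:acmm}, and let $F$ be the set of edges that it violates. If $|F|>\gamma k\sqrt{\log n}$, output $k+1$ disjoint triangles.

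Otherwise we pass to a separation problem, as in~\cite{guo,ppw}. Declare the edges of $F$ odd and all other edges even. This preserves the optimum, because $\varphi$ violates an edge of the old graph exactly when $\varphi+\psi$, taken modulo $2$, violates it in the new one. Next, replace each edge $uv\in F$ by a path $u,\sigma,\tau,v$ whose middle edge is odd and whose outer edges are even. This also preserves the optimum. Let $T$ be the set of the $2|F|$ new vertices, and let $H$ be the graph formed by the even edges. Then
\[
\opt(G)=\min_{A\subseteq T}\Bigl(\lambda(A)+\bigl|\{\text{odd edges with both or neither endpoint in }A\}\bigr|\Bigr).
\]

Compute $Z$ by Lemma~\ref{lem:cover}, contract all inner edges of $H$ outside $Z$, and remove loops and isolated vertices. Contractions never decrease $\lambda$. If $Z$ has the promised property, then no contracted edge belongs to any $\delta(L_A)$, and so $\lambda$ does not change. The resulting signed graph has at most $|T|^2+|T|+|F|=\Oh(k^2\log n)$ edges. We output the corresponding unsigned graph.
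\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $n\geq2^k$, the algorithm of~\cite{guo} runs in polynomial time, and we output a trivial instance with the same answer. Otherwise Lemma~\ref{lem:round} reduces the graph to $\Oh(k^3)$ vertices. A second application reduces it to $\Oh(k^2\log k)$ vertices and edges. In both applications we choose $\eta$, and the number of repetitions in Theorem~\ref{thm:acmm}, to be a sufficiently large multiple of the length of the original input.
\end{proof}

\section{The lower bound for Multicut}\label{sec:multicut}

We reduce from \textsc{Multicoloured Clique}, which is $\mathsf{W[1]}$-complete. Its input is a graph whose vertices are partitioned into $\kappa\geq2$ classes, and the task is to find a clique with one vertex in each class. After adding isolated vertices we may assume that every class has $2^\ell$ vertices, for some $\ell\geq1$.

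A choice of one vertex from each class is described by $\kappa\ell$ bits. Put $r=2\ell$ and $N=2^r$. For every pair of classes, adjacency of the two chosen vertices is a \emph{constraint} of the form
\begin{equation}\label{eq:constraint}
\sum_{h=1}^{r}y_h2^{h-1}\in S,
\end{equation}
where $y_1,\ldots,y_r$ are the bits of these two classes and $S\subseteq\{0,\ldots,N-1\}$. We may assume that $S\neq\emptyset$, since otherwise there is no clique.

\subsection{Dials and switches}

Our graph is a union of internally disjoint paths between two vertices $s$ and $t$, and $(s,t)$ is one of the pairs to be disconnected. The paths are of two kinds.

A \emph{dial} $P$ over a finite nonempty set $D$ of integers has $|D|$ edges, labelled by the elements of $D$ in increasing order from $s$ to $t$. For an integer $p$, let $P[p]$ be the vertex that comes after all edges with labels less than $p$ and before all other edges. It may be $s$ or $t$. If only the edge labelled $x$ is deleted, then $P[p]$ remains joined to $s$ when $x\geq p$, and to $t$ otherwise.

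A \emph{switch} $Q$ has edges labelled $N,N-1,\ldots,0,-1$, in this order from $s$ to $t$. For $0\leq p\leq N$, let $Q[p]$ be the vertex between the edges labelled $p$ and $p-1$. It is always an internal vertex. If only the edge labelled $z$ is deleted, then $Q[p]$ remains joined to $t$ when $z\geq p$, and to $s$ otherwise.

Suppose that $s$ is disconnected from $t$, that a dial $P$ is cut only at $x$, and that a switch $Q$ is cut only at $z$. Then
\begin{equation}\label{eq:sync}
P[p]\text{ is disconnected from }Q[p']\quad\Longleftrightarrow\quad[x\geq p]=[z\geq p'].
\end{equation}
If instead both end edges of $Q$ are deleted, then all vertices $Q[p']$ are disconnected from everything outside $Q$.

\subsection{The construction}

For each of the $\kappa\ell$ bits, create a dial over $\{0,1\}$. For each constraint~\eqref{eq:constraint}, let $Y_1,\ldots,Y_r$ be the dials of its bits. Create a dial $P_0$ over $\{0\}$, dials $P_1,\ldots,P_{r-1}$ over $\{0,\ldots,N-1\}$, and a dial $P_r$ over $S$. These will hold the partial sums in~\eqref{eq:constraint}. For each $h\in[r]$, create two switches $Q_h^0$ and $Q_h^1$, and request that the following pairs be disconnected, where $b$ ranges over $\{0,1\}$:
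\begin{enumerate}
\item[(a)] $(P_{h-1}[p],\,Q_h^b[p])$ for all $0\leq p\leq N$;
\item[(b)] $(P_h[p+b2^{h-1}],\,Q_h^b[p])$ for all $0\leq p\leq N$;
\item[(c)] $(Y_h[1],\,Q_h^1[0])$ and $(Y_h[1],\,Q_h^0[N])$;
\item[(d)] $(s,\,Q_h^b[0])$ and $(Q_h^0[0],\,Q_h^1[0])$.
\end{enumerate}
The budget allows one edge for each dial and three for each pair of switches:
\[
k=\kappa\ell+\binom{\kappa}{2}(r+1)+3\binom{\kappa}{2}r\leq5\kappa^2\ell.
\]
The construction takes polynomial time. Any parallel edges can be removed by subdividing them, which does not affect the answer.

\begin{lemma}\label{lem:multicut}
All requested pairs can be disconnected by deleting at most $k$ edges if and only if some assignment to the bits satisfies all constraints.
\end{lemma}

\begin{proof}
Take a satisfying assignment, and cut the dial of each bit at its value. For each constraint, let $x_h=\sum_{i\leq h}y_i2^{i-1}$ for $0\leq h\leq r$, and cut $P_h$ at $x_h$. This is possible because $x_r\in S$. For $h\in[r]$, cut $Q_h^{y_h}$ at $x_{h-1}$, and delete both end edges of the other switch. We have deleted $k$ edges and disconnected $s$ from $t$.

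A pair with a vertex on a switch that was cut twice is disconnected, since no pair has both its vertices on one switch. For the switch $Q_h^{y_h}$, the pairs (a)--(c) are disconnected by~\eqref{eq:sync}, because $x_h=x_{h-1}+y_h2^{h-1}$ and $0\leq x_{h-1}<N$. The pair $(s,Q_h^{y_h}[0])$ is disconnected because $x_{h-1}\geq0$.

Conversely, consider a solution of size at most $k$. It cuts every dial and every switch, since it disconnects $s$ from $t$. If a switch $Q$ is cut only once, then $Q[0]$ is joined to $s$ or to $t$, and by (d) it is joined to $t$. Again by (d), this cannot happen for both $Q_h^0$ and $Q_h^1$. So every pair of switches takes at least three edges, and the budget is tight. Hence every dial is cut exactly once, and in every pair exactly one switch is cut exactly once.

Assign to each bit the label at which its dial is cut. Fix a constraint, and let $x_h$ be the label at which $P_h$ is cut. For $h\in[r]$, let $Q_h^b$ be the switch that is cut once, say at $z$, and apply~\eqref{eq:sync}. The pairs (a) give $[x_{h-1}\geq p]=[z\geq p]$ for all $0\leq p\leq N$. As $0\leq x_{h-1}<N$, this means $z=x_{h-1}$. The pairs (b) for $p=z$ and $p=z+1$ give $x_h=z+b2^{h-1}$. The pair in (c) that involves $Q_h^b$ gives $y_h=b$.

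Thus $x_h=x_{h-1}+y_h2^{h-1}$ for every $h\in[r]$. Since $x_0=0$ and $x_r\in S$, the constraint~\eqref{eq:constraint} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multicut}]
Run the assumed algorithm on the constructed instance. If $g(k)\geq5\kappa^2$, then $2^{k/g(k)}\leq2^\ell$, so the running time is polynomial in the size of the clique instance. Otherwise $k$ is smaller than the least integer $k_0$ with $g(k_0)\geq5\kappa^2$, and $2^{k/g(k)}\leq2^{k_0}$ is bounded by a computable function of $\kappa$. By Lemma~\ref{lem:multicut}, \textsc{Multicoloured Clique} is fixed-parameter tractable.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that \edgebip can be kernelized to size $k^{2+o(1)}$ and, unless $\collapse$, not to size $k^{2-\varepsilon}$. We have also shown that \multicut admits no subexponential parameterized algorithm unless $\mathsf{FPT}=\mathsf{W[1]}$. Both lower bounds come from asking how large a table a small cut can consult. Several questions remain.

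\begin{itemize}
\item What is the kernel size of \oddcyc? The lower bound of~\cite{dvm} is quadratic, while the matroid encoding of~\cite{kw1} is cubic in the size of an approximate solution. For vertex deletions it is not enough to bound the number of elements that occur in cuts, because the edges between them must be sparsified as well.
\item Can the logarithmic factor in Theorem~\ref{thm:upper} be removed? In our proof it comes only from Theorem~\ref{thm:acmm}.
\item Does Theorem~\ref{thm:multicut} have a converse? That is, would $\mathsf{FPT}=\mathsf{W[1]}$ imply a subexponential parameterized algorithm for \multicut?
\end{itemize}

\end{document}
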